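\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Prp}[2]{\mathbb{P}_{#1}\left(#2\right)}
\newcommand{\Exp}[2]{\mathbb{E}_{#1}\left[#2\right]}
\newcommand{\Tmix}{{\rm T}_{\rm mix}}
\newcommand{\Trmix}{{\rm T}_{\rm rmix}}
\newcommand{\Thit}{{\rm T}_{\rm hit}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Mixing and hitting times via Poisson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Oliveira, and independently Peres and Sousi, proved that the mixing time of a
finite reversible Markov chain is comparable to the worst expected hitting time
of a set of stationary measure at least $\alpha$, for each $0<\alpha<1/2$. We
give a short proof whose only tools are Dynkin's formula and the spectral
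theorem for symmetric matrices. It has explicit constants, includes the endpoint
$\alpha=1/2$, and yields the time-averaged version for non-reversible chains
along the way.
\end{abstract}

\section{Introduction}\label{sec:setup}

Comparisons between mixing and hitting times that hold uniformly over Markov
chains go back to Aldous \cite{Aldous} and to Aldous, Lov\'asz and Winkler
\cite{ALW}. Oliveira \cite{Oliveira} and Peres and Sousi \cite{PS} discovered
that only large target sets matter in such comparisons. The purpose of this note
is to derive their theorem from two elementary lemmas.

We first fix notation. Let $\{X_t\}_{t\geq 0}$ be an irreducible continuous-time
Markov chain with right-continuous paths on a finite set $E$. Its generator is
$Q$, its stationary distribution is $\pi$, and $p_t(x,B)=\Prp{x}{X_t\in B}$. We
assume $|E|\geq 2$, since otherwise all the times defined below are zero. For a
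measure $\nu$ and a function $f$ on $E$, write $\nu(f)=\sum_y\nu(y)f(y)$. The
total variation distance between two probability measures is
\begin{equation}\label{eq:tv}
\dtv(\nu,\nu')=\max_{B\subset E}\,\bigl(\nu(B)-\nu'(B)\bigr)
=\max_{f:E\to[0,1]}\bigl(\nu(f)-\nu'(f)\bigr).
\end{equation}
With $H_A=\inf\{t\geq 0: X_t\in A\}$, the two quantities to be compared are
\begin{align*}
\Tmix&=\inf\{t\geq 0\,:\,\dtv(p_t(x,\cdot),\pi)\leq 1/4
   \mbox{ for all }x\in E\},\\
\Thit(\alpha)&=\max\{\Exp{x}{H_A}\,:\,x\in E,\ A\subset E,\ \pi(A)\geq\alpha\}.
\end{align*}

\noindent{\sf The reversible case.} The chain is reversible when $Q$ is
self-adjoint on $L^2(\pi)$. Here is the main theorem of \cite{Oliveira}, with
the constants that our proof gives.

\begin{theorem}\label{thm:main}
For every reversible chain as above and every $0<\alpha\leq 1/2$,
\[
\frac{\alpha}{4}\,\Thit(\alpha)\leq\Tmix\leq 17\,\Thit(\alpha).
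\]
\end{theorem}

\noindent{\sf The general case.} Without reversibility one has to average over
time. Let $\Trmix$ be the infimum of those $t>0$ for which some probability
measure $\mu$ on $[0,t]$ satisfies
\begin{equation}\label{eq:rmix}
\dtv\left(\int_{[0,t]}p_s(x,\cdot)\,\mu(ds),\,\pi\right)\leq\frac14
\quad\mbox{for all }x\in E.
\end{equation}
Point masses are allowed, so $\Trmix\leq\Tmix$. We also recover the companion
theorem of \cite{Oliveira}.

\begin{theorem}\label{thm:general}
For every chain as above, reversible or not, and every $0<\alpha\leq 1/2$,
\[
\frac{\alpha}{4}\,\Thit(\alpha)\leq\Trmix\leq 4\,\Thit(\alpha).
\]
\end{theorem}

\subsection{Discussion of earlier proofs}

Up to the values of the constants, both theorems are known: for $\alpha<1/2$
from \cite{Oliveira,PS}, and for $\alpha=1/2$ from a separate argument of
Griffiths, Kang, Oliveira and Patel \cite{GKOP}. We know of two earlier routes
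to the upper bound in Theorem~\ref{thm:main}.

The original proofs \cite{Oliveira,PS} construct, by induction, a randomized
stopping time at which the chain is exactly stationary. They relate it to
hitting times, and replace it by a deterministic time through a second-moment
computation from \cite{Aldous}. They also need submultiplicativity to improve
the accuracy.

The shorter route is that of Basu, Hermon and Peres \cite{BHP}, which is also
followed in Peres's recent appendix to \cite{Chen}. It starts from Starr's
maximal inequality \cite{Starr}, proved with a reverse martingale and Doob's
inequality. Combined with the spectral gap, this gives a large set of good
starting points, which the chain is then required to hit. The resulting bound
contains the relaxation time, which must in turn be bounded by hitting times
(see, e.g., \cite{Hermon}).

The proof below uses no stationary stopping time, no maximal theorem, no
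relaxation time and no submultiplicativity. In addition, the lemma through which
hitting times enter also gives Theorem~\ref{thm:general} and the endpoint
$\alpha=1/2$.

\subsection{Steps of the proof}

From now on we write
\[
T=\Thit(1/2)\in(0,\infty)\qquad\mbox{and}\qquad
\overline{p}_t(x,\cdot)=\frac1t\int_0^tp_s(x,\cdot)\,ds\quad(t>0).
\]
Section~\ref{sec:poisson} shows that the expected time spent in a set differs
from its stationary value by at most $T$. The proof solves Poisson's equation
and cuts the solution at a median. Section~\ref{sec:general} concludes that
$\overline{p}_t(x,\cdot)$ is within $T/t$ of $\pi$. Section~\ref{sec:main} shows
that, under reversibility, passing from $\overline{p}_t$ to $p_{2t}$ adds less
than $0.13$ to the distance from $\pi$. The Appendix contains the standard
argument for the lower bounds.

Both main steps have precedents. Controlling occupation times by the oscillation
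of a solution of Poisson's equation is classical; a recent instance is
\cite[Section~4]{Chen}. The largest such oscillation is, up to a factor of two,
one of the parameters that Aldous compared with hitting times of sets (see
\cite{Aldous}, \cite[Chapter~4]{AF}, and \cite{ALW} for general chains). So the
idea of that comparison is not ours; what we use is a direct version involving
only sets of measure at least $1/2$. Section~\ref{sec:main} is closest to work
of Hermon and Peres \cite{HP}, who remove Poisson and binomial randomizations of
time by applying Stein's maximal inequality \cite{Stein} to time differences of
the transition operator. We need only a maximum over the single window $[t,2t]$,
and for that the fundamental theorem of calculus is enough.

\section{A bound on occupation times}\label{sec:poisson}

Reversibility is not assumed in this section or the next. Recall Dynkin's
formula: if $h:E\to\mathbb{R}$ and $\tau$ is a stopping time with
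$\Exp{x}{\tau}<\infty$, then
\begin{equation}\label{eq:dynkin}
\Exp{x}{h(X_\tau)}-h(x)=\Exp{x}{\int_0^\tau Qh(X_s)\,ds}.
\end{equation}

\begin{lemma}\label{lem:occupation}
For all $x\in E$, $B\subset E$ and stopping times $\tau$ with
$\Exp{x}{\tau}<\infty$,
\[
\left|\,\Exp{x}{\int_0^\tau\one_B(X_s)\,ds}-\pi(B)\,\Exp{x}{\tau}\right|\leq T.
\]
\end{lemma}

\begin{proof}
By irreducibility, the kernel of $Q$ consists of the constant functions. Its
range is contained in $\{f:\pi(f)=0\}$, and equals this space by a dimension
count. Hence there is a function $h$ with
\[
Qh=\one_B-\pi(B).
\]
By \eqref{eq:dynkin}, the quantity to be bounded is
$|\Exp{x}{h(X_\tau)}-h(x)|$. It therefore suffices to show that
$h(z)-h(y)\leq T$ for all $y,z\in E$.

Let $m$ be a median of $h$ under $\pi$, so that $U=\{h\geq m\}$ and
$D=\{h\leq m\}$ both have measure at least $1/2$. Apply \eqref{eq:dynkin} at
$H_U$ and at $H_D$. Since $-\pi(B)\leq Qh\leq 1-\pi(B)$,
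\begin{align*}
m-h(y)&\leq\Exp{y}{h(X_{H_U})}-h(y)\leq(1-\pi(B))\,T,\\
h(z)-m&\leq h(z)-\Exp{z}{h(X_{H_D})}\leq\pi(B)\,T.
\end{align*}
Adding the two lines finishes the proof.
\end{proof}

\section{Mixing of general chains}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
{\sf Upper bound.} Take a constant $\tau=t>0$ in Lemma~\ref{lem:occupation},
divide by $t$ and maximize over $B$:
\begin{equation}\label{eq:cesaro}
\dtv(\overline{p}_t(x,\cdot),\pi)\leq\frac{T}{t}\quad\mbox{for all }x\in E.
\end{equation}
Thus $\Trmix\leq 4T$, and $T\leq\Thit(\alpha)$ because $\alpha\leq 1/2$.

\medskip\noindent{\sf Lower bound.} Take $\tau=H_B$ in
Lemma~\ref{lem:occupation}, with $B$ non-empty. The integral vanishes, leaving
\begin{equation}\label{eq:small}
\pi(B)\,\Exp{x}{H_B}\leq T.
\end{equation}
Thus $\alpha\,\Thit(\alpha)\leq T$, and $T\leq 4\,\Trmix$ by
Proposition~\ref{prop:lower} in the Appendix.
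\end{proof}

\begin{remark}
The inequality $\alpha\,\Thit(\alpha)\leq\Thit(1/2)$ was first proved in
\cite{GKOP}, by a different method.
\end{remark}

\section{Mixing of reversible chains}\label{sec:main}

It remains to remove the time average from \eqref{eq:cesaro}.

\begin{lemma}\label{lem:window}
If the chain is reversible, then for all $x\in E$ and $t>0$,
\[
\dtv(p_{2t}(x,\cdot),\pi)\leq\dtv(\overline{p}_t(x,\cdot),\pi)+\frac{\ln 2}{2e}.
\]
\end{lemma}

\begin{proof}
Fix $B\subset E$, and define functions from $E$ to $[0,1]$ by
\[
f_u(y)=p_u(y,B),\qquad M(y)=\max_{t\leq u\leq 2t}f_u(y).
\]
For each $s\in[0,t]$ we have
\[
p_{2t}(x,B)=\sum_{y}p_s(x,y)\,f_{2t-s}(y)\leq\sum_{y}p_s(x,y)\,M(y).
\]
Averaging over $s$ and using \eqref{eq:tv} gives
\begin{equation}\label{eq:average}
p_{2t}(x,B)\leq\sum_y\overline{p}_t(x,y)\,M(y)
\leq\pi(M)+\dtv(\overline{p}_t(x,\cdot),\pi).
\end{equation}

We now bound $\pi(M)$. Since $Q$ annihilates constants,
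$\partial_uf_u=Qe^{uQ}(\one_B-\frac12)$. The function $\one_B-\frac12$ has norm
$1/2$ in $L^2(\pi)$, and $Q$ is self-adjoint on this space with non-positive
eigenvalues. By Cauchy--Schwarz and the spectral theorem,
\[
\pi(|\partial_uf_u|)\leq\|\partial_uf_u\|_{L^2(\pi)}
\leq\frac12\,\max_{\lambda\geq 0}\lambda e^{-\lambda u}=\frac{1}{2eu}.
\]
Moreover, $M\leq f_t+\int_t^{2t}|\partial_uf_u|\,du$ pointwise, and
$\pi(f_t)=\pi(B)$ by stationarity. Therefore
\[
\pi(M)\leq\pi(B)+\int_t^{2t}\frac{du}{2eu}=\pi(B)+\frac{\ln 2}{2e}.
\]
Substitute this into \eqref{eq:average}, subtract $\pi(B)$ and maximize over
$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $t=17T/2$, Lemma~\ref{lem:window} and \eqref{eq:cesaro} give, for every
$x\in E$,
\[
\dtv(p_{17T}(x,\cdot),\pi)\leq\frac{2}{17}+\frac{\ln 2}{2e}<0.12+0.13=\frac14.
\]
Hence $\Tmix\leq 17\,T\leq 17\,\Thit(\alpha)$. The lower bound follows from
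Theorem~\ref{thm:general}, since $\Trmix\leq\Tmix$.
\end{proof}

\begin{remark}
By \eqref{eq:small} and the definition of $T$, the maximum of
$\pi(B)\,\Exp{x}{H_B}$ over $x$ and non-empty $B$ lies between $T/2$ and $T$. So
we have also reproved Aldous's theorem \cite{Aldous} that this maximum is
comparable to $\Tmix$ for reversible chains.
\end{remark}

\begin{remark}[Discrete time]
For an irreducible transition matrix $P$, put $Q=P-I$, take integer times and
replace $\int_0^\tau$ by $\sum_{s=0}^{\tau-1}$. The proofs of
Lemma~\ref{lem:occupation}, \eqref{eq:cesaro}, \eqref{eq:small} and
Proposition~\ref{prop:lower} are unchanged. If $P$ is reversible and
$P(x,x)\geq 1/2$ for all $x$, its eigenvalues lie in $[0,1]$.
Lemma~\ref{lem:window} then holds as well: take $M=\max_{t<u\leq 2t}f_u$,
replace $\partial_uf_u$ by $f_{u+1}-f_u$, and use
\[
\max_{0\leq\lambda\leq 1}\lambda(1-\lambda)^u\leq\frac{1}{eu},
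\qquad\sum_{u=t+1}^{2t-1}\frac1u\leq\ln 2.
\]
Since $T\geq 1$ in discrete time, this gives
$\Tmix\leq 2\lceil 17T/2\rceil\leq 19\,T$.
\end{remark}

\appendix
\section*{Appendix: the easy direction}

The following repeated-trials argument is standard; versions of it appear in
\cite{Oliveira,PS}.

\begin{proposition}\label{prop:lower}
Every irreducible finite chain satisfies $T\leq 4\,\Trmix$.
\end{proposition}

\begin{proof}
Let $t>0$ and $\mu$ satisfy \eqref{eq:rmix}, and let $\pi(A)\geq 1/2$. For every
$y\in E$,
\[
\Prp{y}{H_A\leq t}\geq\int_{[0,t]}p_s(y,A)\,\mu(ds)\geq\pi(A)-\frac14\geq\frac14.
\]
The Markov property then gives $\Prp{x}{H_A>kt}\leq(3/4)^k$ for all $x\in E$ and
integers $k\geq 0$. Hence $\Exp{x}{H_A}\leq t\sum_{k\geq 0}(3/4)^k=4t$. Maximize
over $x$ and $A$, and take the infimum over $t$.
\end{proof}

\end{document}
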